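\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\G}{{\mathcal G}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\gr}{{\mathfrak r}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uf}{\underline{f}}

\begin{document}

\title[Depth of the associated graded ring]{The depth of the associated
graded ring via the Koszul complex of a reduction}
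\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a Noetherian local ring $R$, with associated graded
ring $\G$. We express $\depth\G$ through the depth of $R$ and the depths of
finitely many quotients of the Koszul complex of a reduction of $I$. This
gives short proofs of the lower bounds of Aberbach, Ghezzi and H\`a for
equimultiple ideals, for ideals of analytic deviation one, and for arbitrary
ideals in terms of the Castelnuovo-Mumford regularity of $\G$. The last
bound is sharpened and extended to all Noetherian local rings.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring and $I$ a proper ideal, with Rees
algebra $\R=R[IT]$ and associated graded ring
$\G=\oplus_{n\ge0}I^n/I^{n+1}$. The depth of $\G$, taken at the homogeneous
maximal ideal, depends a priori on every power of $I$. Aberbach, Ghezzi and
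H\`a \cite{AGH} proved three theorems that bound it from below using only
finitely many powers. We show that all three follow from one short
computation with a Koszul complex.

We use the language of Northcott and Rees \cite{NR}. A {\it reduction} of
$I$ is an ideal $J\subseteq I$ with $I^{n+1}=JI^n$ for some $n\ge0$, and
$r_J(I)$ is the smallest such $n$. Suppose that $R/\m$ is infinite. Then the
minimal reductions of $I$ are generated by $\ell=\dim\G/\m\G$ elements, and
the least value of $r_J(I)$ among them is the {\it reduction number} $r(I)$.
If $I$ has height $g$, its {\it analytic deviation} is $\ell-g$, and $I$ is
{\it equimultiple} when $\ell=g$. We write $\depth_{\G_+}\G$ for the grade of
the ideal $\G_+=\oplus_{n>0}I^n/I^{n+1}$.

Conditions on the depths of the first powers of $I$ appear in the
Cohen-Macaulayness criteria of Johnson and Ulrich \cite{JU} and of Goto,
Nakamura and Nishida \cite{GNN}. For $\G$ not necessarily Cohen-Macaulay,
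Zarzuela \cite{Z} and Cortadellas and Zarzuela \cite{CZ} computed $\depth\G$
in cases of small analytic deviation and small reduction number. Ghezzi
\cite{Gh} obtained a general estimate under hypotheses that force
$r(I)\le\ell-g+1$. The theorems of \cite{AGH} allow any reduction number. In
the first two, $R$ is Cohen-Macaulay of dimension $d$ with infinite residue
field, $I$ has height $g$ and reduction number $r\ge1$, and
\begin{equation}\label{t}
t=\min\{\depth R/I^j-r+j\mid 1\le j\le r\}.
\end{equation}

\medskip
\noindent{\bf Theorem~\ref{equi}} (\cite[1.1]{AGH}){\bf.} {\it For $I$
equimultiple, $\depth\G$ is at least $g+\max\{0,t\}$ when
$\depth_{\G_+}\G=g$, and at least $g+\max\{-1,t\}$ when
$\depth_{\G_+}\G=g-1$.}

\medskip
\noindent{\bf Theorem~\ref{dev1}} (\cite[1.5]{AGH}){\bf.} {\it For $I$ of
analytic deviation one, with $\depth_{\G_+}\G=g$ and $r(I_\wp)<r$ at all
primes $\wp\supseteq I$ of height $g$, one has
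$\depth\G\ge\min\{d,\ g+1+\max\{-1,t\}\}$.}

\medskip
The minimum with $d$ is absent from the statement in \cite{AGH}. It matters
only if $r=1$ and $R/I$ is Cohen-Macaulay. In that case the bound printed
there is $d+1$, so the correction is necessary (Example~\ref{axes}).

For the third theorem, let $a_i(\G)$ be the largest degree in which
$H^i_{\G_+}(\G)$ is nonzero, or $-\infty$ if this module vanishes. The
{\it Castelnuovo-Mumford regularity} and the {\it $a^*$-invariant} of $\G$
are
\[
\gr=\reg\G=\max_i\{a_i(\G)+i\}\qquad\text{and}\qquad
\alpha=\max_i a_i(\G).
\]
Both are integers, $\alpha\le\gr$, and $\gr\ge0$ (see
\cite[Sections 1, 2 and 4]{T2}).

\medskip
\noindent{\bf Theorem~\ref{reg}.} {\it Let $R$ be any Noetherian local ring,
and let $I$ have a reduction generated by $s$ elements. For every integer
$\nu\ge\alpha$,
\[
\depth\G\ge\min\big(\{\depth R\}\cup
\{\depth R/I^j+\max\{0,j-\nu\}\mid 1\le j\le\nu+s\}\big).
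\]}

\noindent The case $\nu=\gr$ contains \cite[2.4]{AGH}.

In \cite{AGH} the first two theorems are proved by descending to a principal
reduction. The third is proved by a different method, which combines Trung's
filter-regular generators \cite{T1} with inductions on two families of
truncated modules and with results from \cite{Gh}. We know of no other proofs.
Here we use the complexes
\[
\Q_n:\quad 0\to (R/I^{n-s})^{\binom ss}\to\cdots\to (R/I^{n-1})^{s}\to
R/I^n\to0,
\]
which are quotients of the Koszul complex on arbitrary generators
$x_1,\dots,x_s$ of a reduction. Theorem~\ref{formula} says that if the Koszul
homology of $\G$ on the images of the $x_i$ vanishes in degrees above $N$,
then
\[
\depth\G=\min\{\depth R,\ s+\depth\Q_1,\ \dots,\ s+\depth\Q_N\}.
\]
It then remains to find $N$. One may take $N=r$ for the first two theorems
(Section~1) and $N=\nu+s$ for the third (Section~2). Beyond basic facts on
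reductions and local cohomology, the only outside input is the depth
sensitivity of the Koszul complex.

The tools are not new. The filtration of the Koszul complex by powers of an
ideal, and its exactness in high degrees, come from multiplicity theory
\cite{AB,Se}; see also \cite{KS}. Huckaba and Marley \cite{HM} used the
homology of the $\Q_n$ to measure $\depth_{\G_+}\G$ for $\m$-primary ideals.
Puthenpurakal \cite{P1} introduced the sequence
$0\to\G\to L\to L(-1)\to0$ of $\R$-modules, where $L=\oplus_nR/I^{n+1}$. In
\cite{P2} he shows that $L$ and $\G$ have the same projective dimension over
a suitable regular ring, and deduces the upper bound
$\depth\G\le\ell+\depth R/I^n$. Equation (\ref{same}) below is the Koszul
counterpart of his equality. Our contribution is to measure each $\Q_n$ by
its depth as a complex, and to obtain the lower bounds from the fact that
this depth is constant for $n>N$.

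\section{Main Results}

We set $I^n=R$ for $n\le0$ and $\depth 0=\infty$, and we write $K(\uf;M)$ for
the Koszul complex of a module $M$ on a sequence $\uf=f_1,\dots,f_m$.
{\it Depth sensitivity} is the following statement
\cite[1.6.16, 1.6.17]{BH}. Let $M$ be finitely generated over a Noetherian
ring $A$, with $(\uf)M\ne M$, and let $\uz$ be a maximal $M$-regular sequence
in $(\uf)$, of length $h$. Then the last nonzero Koszul homology module is
\begin{equation}\label{sens}
H_{m-h}(\uf;M)\cong\Hom_A(A/(\uf),M/(\uz)M).
\end{equation}

Fix generators $\uy=y_1,\dots,y_e$ of $\m$. As in \cite{Iy}, the depth of a
bounded complex $X$ of finitely generated $R$-modules is
\[
\depth X=e-\sup\{p\mid H_p(K(\uy;R)\otimes_RX)\ne0\}.
\]
For a module this is the usual depth, by depth sensitivity. Since $K(\uy;R)$
is a bounded complex of free modules, quasi-isomorphisms preserve depth, and
an exact sequence $0\to X'\to X\to X''\to0$ gives a long exact sequence of
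Koszul homology. From it we read off
\begin{align}
\depth X&\ge\min\{\depth X',\ \depth X''\},\label{middle}\\
\depth X'&\ge\min\{\depth X,\ \depth X''+1\}.\label{left}
\end{align}
Applying (\ref{middle}) to the filtration of $X$ by homological degree, we get
\begin{equation}\label{terms}
\depth X\ge\min_i\{\depth X_i-i\}.
\end{equation}

Now let $J$ be a reduction of $I$, generated by $\ux=x_1,\dots,x_s$. Let
$x_i^*$ be the image of $x_i$ in $I/I^2$, so that $(\ux^*)$ and $\G_+$ have
the same radical. Put $\K=K(\ux;R)$. For $n\ge0$ let $\F_n$ be the subcomplex
\[
\F_n:\quad 0\to (I^{n-s})^{\binom ss}\to\cdots\to(I^{n-1})^s\to I^n\to0
\]
of $\K$, and put
\[
\Q_n=\K/\F_n,\qquad \C_n=\F_n/\F_{n+1}.
\]
Then $\F_0=\K$, $\Q_0=0$, and $\C_n$ is the degree $n$ component of
$K(\ux^*;\G)$. The three theorems rest on the following formula.

\begin{thm}\label{formula}
Let $R$ be a Noetherian local ring, and let $N\ge0$ be an integer such that
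$\C_n$ is exact for all $n>N$. Then:
\begin{enumerate}
\item $\F_n$ is exact for all $n>N$.
\item $\depth\G=\min\big(\{\depth R\}\cup\{s+\depth\Q_n\mid 1\le n\le N\}\big)$.
\item $\depth\G\ge\min\big(\{\depth R\}\cup
\{\depth R/I^j+\max\{0,s+j-N\}\mid 1\le j\le N\}\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf (1)} For $n\ge s$, the complex $\F_n$ is the degree $n$ component of
$K(\ux T;\R)$. The homology of the latter is finitely generated over
$\R/(\ux T)$, which vanishes in large degrees. So $\F_n$ is exact for
$n\gg0$. For $n>N$ the inclusion $\F_{n+1}\subseteq\F_n$ is a
quasi-isomorphism, and (1) follows.

{\bf (2)} Depth sensitivity, applied to $K(\uy,\ux;R)$ and to
$K(\uy,\ux^*;\G)$, gives
\[
\depth\K=\depth R-s,\qquad \min_{n\ge0}\depth\C_n=\depth\G-s.
\]
Consider the exact sequences
\[
0\to\C_n\to\Q_{n+1}\to\Q_n\to0.
\]
By (\ref{middle}) and induction starting from $\Q_0=0$, every $\Q_n$ has depth
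at least $\min_m\depth\C_m$. By (\ref{left}), every $\C_n$ has depth at least
$\min_m\depth\Q_m$. Hence
\begin{equation}\label{same}
\min_{n\ge1}\depth\Q_n=\depth\G-s.
\end{equation}
For $n>N$ the map $\K\to\Q_n$ is a quasi-isomorphism by (1), so
$\depth\Q_n=\depth R-s$. This proves (2).

{\bf (3)} Let $n\le N$. A nonzero term of $\Q_n$ is a direct sum of copies of
some $R/I^j$ with $1\le j\le N$, placed in homological degree
$i=n-j\le\min\{s,N-j\}$. Thus $s-i\ge\max\{0,s+j-N\}$, and (3) follows from
(2) and (\ref{terms}).
\end{proof}

When $\G_+$ has large grade, the first homology alone decides whether we may
take $N=r_J(I)$.

\begin{lemma}\label{h1}
Assume that $\depth_{\G_+}\G\ge s-1$. Then every $H_1(\F_n)$ embeds in
$H_1(\K)$. If $H_1(\F_n)=0$ for all $n>r_J(I)$, in particular if $\ux$ is a
regular sequence, then $\C_n$ is exact for all $n>r_J(I)$.
\end{lemma}

\begin{proof}
By depth sensitivity, $H_i(\C_n)=0$ for $i\ge2$. So we have exact sequences
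\[
0\to H_1(\F_{n+1})\to H_1(\F_n)\to H_1(\C_n)\to H_0(\F_{n+1})\to H_0(\F_n)\to
H_0(\C_n)\to0.
\]
The first assertion follows because $\F_0=\K$. The second follows because
$H_0(\F_n)=I^n/JI^{n-1}=0$ for $n>r_J(I)$.
\end{proof}

We can now treat equimultiple ideals, with both parts at once.

\begin{thm}\label{equi}
Suppose that $R$ is Cohen-Macaulay with infinite residue field, and that $I$
is equimultiple of height $g$ with $r=r(I)\ge1$. Define $t$ by {\rm(\ref{t})}.
\begin{enumerate}
\item When $\depth_{\G_+}\G=g$, we have $\depth\G\ge g+\max\{0,t\}$.
\item When $\depth_{\G_+}\G=g-1$, we have $\depth\G\ge g+\max\{-1,t\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a minimal reduction $J$ with $r_J(I)=r$. It is generated by a regular
sequence of length $s=g$, so by Lemma~\ref{h1} we may take $N=r$ in
Theorem~\ref{formula}. This gives $\depth\G\ge\min\{\depth R,\ g+t\}$. The
minimum is $g+t$, since $t\le\depth R/I^r\le\dim R-g$. Finally,
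$\depth\G\ge\depth_{\G_+}\G$.
\end{proof}

If $r=0$, then $t$ is undefined, and the same argument gives
$\depth\G=\depth R$. For $r=2$, the equality in Theorem~\ref{formula}
recovers \cite[1.3]{AGH}.

\begin{cor}\label{r2}
In either case of Theorem~\ref{equi}, if $r=2$ and
$\depth R/I^2<\depth R/I$, then $\depth\G=g+\depth R/I^2$.
\end{cor}

\begin{proof}
Put $\delta=\depth R/I^2$. There is an exact sequence
$0\to R/I^2\to\Q_2\to X\to0$, where $X$ is $(R/I)^g$ placed in homological
degree one. As $\depth X\ge\delta$, (\ref{middle}) and (\ref{left}) give
$\depth\Q_2=\delta$. Now apply Theorem~\ref{formula}(2) with $N=2$, noting
that $\Q_1=R/I$ and $g+\delta\le\depth R$.
\end{proof}

To compare different reductions we use a simple observation, which serves
again in Section~2. For a complex $X$ of graded $\G$-modules, let $\tau(X)$ be
the supremum of the integers $n$ for which the degree $n$ component $[X]_n$ is
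not exact. For example, $\tau(K(\ux^*;\G))$ is a nonnegative integer, because
$\C_0=R/I\ne0$ and the homology is finitely generated over $\G/(\ux^*)$.

\begin{lemma}\label{top}
If $\tau(X)$ is an integer and $\uf=f_1,\dots,f_m$ are forms of degree one in
$\G$, then $\tau(K(\uf;\G)\otimes_\G X)=\tau(X)+m$.
\end{lemma}

\begin{proof}
It suffices to treat $m=1$. The degree $n$ component of
$K(f_1;\G)\otimes_\G X$ is the mapping cone of $f_1\colon[X]_{n-1}\to[X]_n$.
For $n>\tau(X)$ the target is exact, so the cone is exact if and only if
$[X]_{n-1}$ is.
\end{proof}

The case of analytic deviation one reduces to the equimultiple case by
localization.

\begin{thm}\label{dev1}
Suppose that $R$ is Cohen-Macaulay of dimension $d$ with infinite residue
field, and that $I$ has height $g$, analytic deviation one and reduction
number $r$. Suppose also that $\depth_{\G_+}\G=g$, and that $r(I_\wp)<r$ at
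all primes $\wp\supseteq I$ of height $g$. With $t$ as in {\rm(\ref{t})},
\[
\depth\G\ge\min\{d,\ g+1+\max\{-1,t\}\}.
\]
The right side equals $g+1+\max\{-1,t\}$ unless $r=1$ and $R/I$ is
Cohen-Macaulay, in which case it equals $d$.
\end{thm}

\begin{proof}
Choose a minimal reduction $J=(\ux)$ with $r_J(I)=r$ and $s=g+1$. We claim
that $H_1(\F_n)=0$ for $n>r$. By Lemma~\ref{h1} and (\ref{sens}), this module
embeds in $\Hom_R(R/J,R/(\uz))$, where $\uz$ is a regular sequence of length
$g$ in $J$. Its associated primes therefore contain $I$ and have height $g$,
and it suffices to prove the claim after localizing at such a prime $\wp$.

The ring $R_\wp$ has infinite residue field and $I_\wp$ is primary to its
maximal ideal. So $I_\wp$ has a reduction generated by a regular sequence
$\ub=b_1,\dots,b_g$, with $r_{(\ub)}(I_\wp)\le r-1$. The grade of $\G_+$ does
not drop on passing to $\G_\wp=\G\otimes_RR_\wp$, so Lemma~\ref{h1} gives
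$\tau(K(\ub^*;\G_\wp))\le r-1$. Applying Lemma~\ref{top} twice,
\[
\tau(K(\ux^*;\G_\wp))+g=\tau(K(\ux^*,\ub^*;\G_\wp))
=\tau(K(\ub^*;\G_\wp))+g+1\le r+g.
\]
Thus $(\C_n)_\wp$ is exact for all $n>r$, and so is $(\F_n)_\wp$ by
Theorem~\ref{formula}(1). The claim follows.

By Lemma~\ref{h1} we may now take $N=r$ in Theorem~\ref{formula}, which gives
$\depth\G\ge\min\{d,\ g+1+t\}$. Also $\depth\G\ge\depth_{\G_+}\G=g$. For the
last assertion, note that $r\ge1$ by hypothesis and
$t\le\depth R/I-r+1\le d-g-r+1$. Hence $g+1+t\le d$, except when $r=1$ and
$\depth R/I=d-g$; in that case $g+1+t=d+1$.
\end{proof}

The exceptional case does occur.

\begin{Example}\label{axes}
Let $k$ be an infinite field, let $R=k[[U,V,W]]/(UV,UW,VW)=k[[u,v,w]]$, and
let $I=(u,v)$. The ring $R$ is reduced of dimension one, hence Cohen-Macaulay.
The ideal $I$ is a minimal prime, so $g=0$ and $IR_I=0$. It is neither
principal nor nilpotent, and $I^2=(u+v)I$, so $\ell=r=1$. The image of $w$ in
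$R/I=k[[w]]$ annihilates $\G_+$, so $\depth_{\G_+}\G=0$. All the hypotheses of
Theorem~\ref{dev1} hold, and $t=1$. Therefore $g+1+t=2>\dim\G$.
\end{Example}

\section{Depth of $\G$, the $a^*$-invariant and the regularity}

We return to an arbitrary Noetherian local ring $R$ and an arbitrary reduction
$J=(x_1,\dots,x_s)$ of $I$. The best value of $N$ in Theorem~\ref{formula} is
given by the $a^*$-invariant $\alpha$ of $\G$. This is the Koszul form of a
well-known description of $\alpha$ (compare \cite[Section 4]{T2}), and we
include the proof.

\begin{lemma}\label{cech}
$\tau(K(\ux^*;\G))=\alpha+s$.
\end{lemma}

\begin{proof}
Let $X$ be the \v{C}ech complex of $\G$ on $\ux^*$. Its cohomology modules are
the $H^q_{\G_+}(\G)$, so $\tau(X)=\alpha$. For $q\ge1$, the term $X^q$ is a
direct sum of localizations of $\G$, in each of which some $x_i^*$ is a unit.
Hence $K(\ux^*;\G)\otimes_\G X^q$ is exact. The projection $X\to X^0=\G$
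therefore induces a quasi-isomorphism
$K(\ux^*;\G)\otimes_\G X\to K(\ux^*;\G)$. Now apply Lemma~\ref{top}.
\end{proof}

The third theorem follows at once.

\begin{thm}\label{reg}
Let $R$ be a Noetherian local ring, and let $I$ have a reduction generated by
$s$ elements. For every integer $\nu\ge\alpha$,
\[
\depth\G\ge\min\big(\{\depth R\}\cup
\{\depth R/I^j+\max\{0,j-\nu\}\mid 1\le j\le\nu+s\}\big).
\]
In particular, if $R$ is Cohen-Macaulay and $\gr=\reg\G$, then $\depth\G$ is
at least
\[
\min\big(\{\depth R/I^j\mid 1\le j\le\gr+1\}\cup
\{\depth R/I^j+j-\gr\mid \gr+2\le j\le\gr+s\}\big).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{cech} we may take $N=\nu+s$ in Theorem~\ref{formula}(3), which
is the first bound. For the second, take $\nu=\gr$. Each term
$\depth R/I^j+\max\{0,j-\gr\}$ is at least the term of the second list with
the same index $j$. The remaining term $\depth R=\dim R$ is at least
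$\depth R/I$, which belongs to the second list because $\gr\ge0$.
\end{proof}

The second bound is \cite[2.4]{AGH}; when the residue field is infinite one
may take $s=\ell$. The first bound can be better by an arbitrarily large
amount.

\begin{Example}
We use the ideal of \cite[1.4]{AGH}. Let $k$ be an infinite field, let
$n\ge2$, and put $R=k[[U,V,W_1,\dots,W_n]]/(U^3V)$ and
$I=(uv,w_1,\dots,w_{n-1})$. As computed there, $I$ is equimultiple with
$r=2$, $g=\depth_{\G_+}\G=n-1$, $\depth R/I=2$, $\depth R/I^2=1$ and
$\depth\G=n$. Since $\gr\ge r=2$ \cite{T1}, the second bound of
Theorem~\ref{reg} is at most $1$. On the other hand, Lemmas~\ref{h1}
and~\ref{cech} give $\alpha\le3-n$. With $\nu=3-n$ and $s=n-1$, the first
bound equals $n$, the true value of $\depth\G$.
\end{Example}

\end{document}
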